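\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath}

\def\ap{\alpha^{\prime}}
\def\pd{\partial}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\HH}{{\cal H}}

\title{A Note on the Uniqueness of the Bounce in Open String Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask which classical solutions of open bosonic string theory can describe the decay of the tachyon vacuum when all open string modes are kept and no ansatz is made. We show that a unitary conformal boundary condition is either Dirichlet along a circle of radius $R$ or has at least $R/\sqrt{\ap}$ negative modes. It follows that every rectangular torus has exactly one bounce up to symmetries, which fixes the exponential factor in the decay probability for all radii. We also show that the D-instanton has the least action of all solutions once the radii reach $1.6\sqrt{\ap}$.
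\end{abstract}

The decay of a false vacuum is governed by a bounce, that is, by a Euclidean solution with exactly one negative mode \cite{col}. One such solution determines the decay probability only if its competitors are under control. For a scalar field, this control comes from the theorem of Coleman, Glaser and Martin \cite{cgm}. In open string theory, the classical solutions are conformal boundary conditions on the worldsheet. The action of a solution, measured from the tachyon vacuum, is proportional to its disk partition function $g$ \cite{bsft},
\begin{equation}\label{S}
S=\tau_{-1}\,g/g_D\quad,
\end{equation}
where $g_D$ and $\tau_{-1}$ are the disk partition function and the action of the D-instanton. Andreev \cite{and} interpreted the D-instanton as a bounce for the tachyon vacuum of a bosonic D$p$-brane and obtained the decay probability
\begin{equation}\label{old}
w\sim\exp(-\tau_{-1})\quad,\qquad \tau_{-1}=\tau_p\,(4\pi^2\ap)^{\frac{p+1}{2}}\quad.
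\end{equation}
He found the solution within a two-parameter family of quadratic tachyon profiles. This leaves open whether another solution, involving any of the infinitely many open string fields, competes with it. The methods since developed for normalizing D-instanton amplitudes \cite{sen} take the saddle point as given.

The difficulty is that the list of solutions is unknown. It is available for one free boson \cite{c1}, but two bosons already admit nontrivial boundary conditions \cite{aos} and have no classification. The actions of the flat branes on a torus were compared in \cite{ers}. Lower bounds on $g$ for general boundary conditions were derived in \cite{low}, and a criterion for the existence of relevant boundary operators in \cite{fhkt}. Two works come closest to our question. Collier, Maz\'a\v{c} and Wang \cite{cmw} studied boundary conditions without relevant operators by the annulus bootstrap, and found evidence for their uniqueness in several rational theories. Gannon and Rayhaun \cite{gr} argued that the identity Cardy state has the least $g$ in any diagonal rational theory, which includes rectangular tori with integer $R_i^2/\ap$. To our knowledge, the bounces have not been determined for several bosons at generic or infinite radii.

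Our aim is to determine them without classifying all solutions. We take the 26 Euclidean coordinates to form a rectangular torus with radii $R_i$, some or all of which may be infinite. With the notion of a solution specified below, we prove three statements.

\medskip
\noindent(A) {\it If an elementary solution is not Dirichlet along a circle of radius $R$, then its $m$-th nonzero boundary weight obeys $h_m\le\ap m^2/R^2$ for every $m\geq1$. Hence it has at least $R/\sqrt{\ap}$ negative modes. Along a noncompact direction every solution is Dirichlet, and in $\mathbb R^{26}$ every solution is a collection of D-instantons.}

\medskip
\noindent(B) {\it For all radii, there is exactly one bounce up to the symmetries of the closed string background. It is the flat brane that wraps the circles with $R_i<\sqrt{\ap}$ and is localized on the others.}

\medskip
\noindent(C) {\it If the radii are finite and $R=\min_iR_i\ge1.6\sqrt{\ap}$, every solution other than a collection of D-instantons has}
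\begin{equation}\label{C}
S>\tau_{-1}\max\Bigl\{1,\ \bigl(R/3\sqrt{\ap}\,\bigr)^{1/2}\Bigr\}\quad.
\end{equation}

It helps to look first at the toy model of \cite{mz}, which was also the starting point of \cite{and}. In $n=p+1$ dimensions its action is
\begin{equation}
S_{toy}=\tau_p\int d^nx\;{\rm e}^{-T}\Bigl(1+T+\tfrac12\ap(\pd T)^2\Bigr)\quad.
\end{equation}
On a circle, the fluctuations around the extended solution $T=0$ have eigenvalues proportional to $\ap m^2/R^2-1$. Being spread over a large circle thus costs many negative modes. Statement (A) says that no string solution, however complicated, avoids this cost unless it is strictly Dirichlet.

The model also has a known analogue of (C) \cite{dms}. Put $\phi={\rm e}^{-T/2}$ and $Z=\int\phi^2$. For a finite action solution in $\mathbb R^n$, stationarity under constant shifts of $T$ gives $S_{toy}=\tau_pZ$, or equivalently $2\ap\int(\pd\phi)^2=\int\phi^2\ln\phi^2$. The logarithmic Sobolev inequality \cite{ll} reads
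\begin{equation}
2\ap\int(\pd\phi)^2\ \ge\ \int\phi^2\ln(\phi^2/Z)+n\Bigl(1+\tfrac12\ln2\pi\ap\Bigr)Z\quad.
\end{equation}
Together they give $Z\ge{\rm e}^n(2\pi\ap)^{n/2}$, which is the value for the Gaussian lump that models the D-instanton. This argument needs an explicit off-shell action, and none is available once all string fields are kept. We will use positivity on the worldsheet instead.

We now turn to string theory and set $\ap=1$. By a solution we mean a conformal boundary condition $B$ of the 26 free bosons that obeys the sewing constraints \cite{sew} and has a discrete spectrum with a convergent annulus trace. We require unitarity for the strings from $B$ to itself and to its images under bulk symmetries. We do not assume that $B$ preserves anything beyond the Virasoro algebra. Such boundary conditions give solutions of open string field theory \cite{em}, and we take them as the definition of the real saddle points.

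The second variation of the action along a boundary operator of weight $h$ is proportional to $h-1$ \cite{bsft}. The negative modes are therefore the states with $h<1$, and the identity is always one of them. Every $B$ is a finite sum of elementary boundary conditions, each having a single state $|0\ra$ of weight zero. For an elementary $B$, let $0<h_1\le h_2\le\dots$ be the remaining weights, counted with multiplicity. A bounce is then an elementary $B$ with $h_1\ge1$. From now on $B$ is elementary.

Let $J^i=i\sqrt2\,\pd X^i$ and $\bar J^i=i\sqrt2\,\bar\pd X^i$ be the currents, with zero modes $\alpha_0^i$ and $\bar\alpha_0^i$. On the upper half-plane, the Dirichlet condition is $J^i+\bar J^i=0$. The closed string charges $k=(k_L,k_R)$ are
\begin{equation}
k^i_{L,R}=\frac1{\sqrt2}\Bigl(\frac{n_i}{R_i}\pm w_iR_i\Bigr)\quad,\qquad n_i,w_i\in\mathbb Z\quad.
\end{equation}
If $R_i=\infty$, then $w_i=0$ and $n_i/R_i$ is replaced by an arbitrary real momentum. Translations and Wilson lines are generated by
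\begin{equation}
U(p)=\exp2\pi i\,(p_L\cdot\alpha_0-p_R\cdot\bar\alpha_0)\quad,\qquad p_L,p_R\in\mathbb R^{26}\quad,
\end{equation}
and $U(k)=1$ for every closed string charge $k$. We denote by $\HH_y$ the space of open strings with $B$ at one end and $U(y,0)B$ at the other, and write $\HH=\HH_0$.

The first step is to exhibit some exact states in $\HH_y$. Let $F_y$ be the left-moving Fock module of charge $y$. Its ground state $V_y$ has weight $y^2/2$. A field $\varphi\in F_y$ is holomorphic and sits at the end of the topological line $U(y,0)$. If we lay this line along the positive real axis, $\varphi(z)|0\ra$ becomes a state in $\HH_y$.

The product $\varphi^\dagger\varphi'$ of two such fields expands in neutral holomorphic fields. Of these, only the identity has a one-point function on the half-plane. So the normalized correlator $\la\varphi^\dagger\varphi'\ra$ is the same as on the plane, whatever $B$ is. It follows that $\varphi(z)|0\ra$ has a limit as $z\to0$, and that this limit embeds $F_y$ in $\HH_y$ isometrically and preserves the weights. The same holds for antiholomorphic fields.

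Now suppose that $p=(p_L,p_R)$ satisfies
\begin{equation}\label{hyp}
p_L^2=p_R^2\quad,\qquad U(p)B=B\quad.
\end{equation}
For example, any pure momentum charge does so. Then $U(mp_L,0)B=U(0,-mp_R)B$ for every integer $m$. The space $\HH_{mp_L}$ therefore contains both $V_{mp_L}$ and $\bar V_{-mp_R}$, which are unit vectors of the same weight $m^2p_L^2/2$. On the boundary, the corresponding operators obey
\begin{equation}\label{ope}
\begin{split}
V_{-mp_L}(x)\,V_{mp_L}(0)&=x^{-m^2p_L^2}\bigl(1-mx\,p_L\cdot J(0)+\dots\bigr)\quad,\\
\bar V_{mp_R}(x)\,\bar V_{-mp_R}(0)&=x^{-m^2p_R^2}\bigl(1+mx\,p_R\cdot\bar J(0)+\dots\bigr)\quad.
\end{split}
\end{equation}
If the two vectors are proportional for some $m\neq0$, these expansions coincide, and
\begin{equation}\label{glue}
p_L\cdot J+p_R\cdot\bar J=0\qquad\text{on the boundary.}
\end{equation}
Thus, if \eqref{glue} fails, the weight $m^2p_L^2/2$ occurs at least twice in $\HH_{mp_L}$ for every $m\ne0$.

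The second step is to relate the spectrum of $\HH_y$ to that of $\HH$. Take a strip $0\le\sigma\le\pi$. The boundary conditions at its ends differ by a constant shift of the left-moving part of $X$. We undo the shift by a field redefinition that interpolates smoothly across the strip. This takes $J$ to $J+a(\sigma)$, where $a$ is supported inside $(0,\pi)$ and $\frac1{2\pi}\int a=y$. The Hamiltonian density away from the ends is $\frac1{4\pi}:\!J^2+\bar J^2\!:$. Hence $L_0$ on $\HH_y$ is unitarily equivalent to the following operator on $\HH$:
\begin{equation}\label{La}
L(a)=L_0+J[a]+\tfrac12\|a\|^2\quad,\qquad J[a]=\frac1{2\pi}\int a\cdot J\quad,\qquad\|a\|^2=\frac1{2\pi}\int a^2\quad.
\end{equation}

To get a sharp result, we spread $a$ over an interval twice as long. In real time $t$, the current depends only on $s=t+\sigma$, and so it is defined for all real $s$. It need not be periodic, since $B$ may mix it with other fields. However, two distinct values with $|s-s'|<2\pi$ can always be attained at spacelike separated points of the strip. In this range the commutators are therefore those of the bulk,
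\begin{equation}
[J^i(s),J^j(s')]=2\pi i\,\delta^{ij}\delta'(s-s')\quad,\qquad[L_0,J(s)]=-iJ'(s)\quad.
\end{equation}
For smooth $a$ and $f$ supported inside $(0,2\pi)$, they give
\begin{equation}
{\rm e}^{iJ[f]}\,L(a)\,{\rm e}^{-iJ[f]}=L(a+f')\quad.
\end{equation}
So $L(a)$ has the spectrum of $\HH_y$ for every such $a$ with $\frac1{2\pi}\int a=y$.

By unitarity, $L(\lambda a)\ge0$ for all real $\lambda$. The discriminant of this quadratic polynomial in $\lambda$ gives, for any unit vector,
\begin{equation}\label{form}
\la J[a]\ra^2\le2\|a\|^2\,\la L_0\ra\quad.
\end{equation}
In particular $|\la J[a]-J[a']\ra|\le\|a-a'\|\,\la L_0+\frac12\ra$. Thus $J[a]$ extends to all square integrable $a$ as a quadratic form on the states of finite energy. By the min-max principle, each eigenvalue of $L(a)$ is continuous in $a$. We may therefore let $a$ tend to the constant $y$ on $(0,2\pi)$. We find that $\HH_y$ has the spectrum of
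\begin{equation}\label{flow}
L_0+y\cdot Q+\tfrac12y^2\quad,\qquad Q=\frac1{2\pi}\int_0^{2\pi}J(s)\,ds\quad,
\end{equation}
and that for unit vectors
\begin{equation}\label{Q}
\la y\cdot Q\ra^2\le2y^2\,\la L_0\ra\quad.
\end{equation}
Eq.\eqref{flow} looks like ordinary spectral flow, but here $Q$ need not commute with $L_0$. All relations involving $Q$ are meant in the sense of quadratic forms.

We can now count the negative modes. Assume \eqref{hyp}, suppose that \eqref{glue} fails, and put $K=p_L\cdot Q$. By the first step and Eq.\eqref{flow}, the kernel of $L_0+mK$ is at least two-dimensional for each $m\geq1$. So there are nonzero states $\psi_m\in\HH$ with
\begin{equation}\label{pencil}
(L_0+mK)\psi_m=0\quad,\qquad\la0|\psi_m\ra=0\quad.
\end{equation}
For $l\ne m$, both $L_0+lK$ and $L_0+mK$ have vanishing matrix elements between $\psi_l$ and $\psi_m$. Hence so do $L_0$ and $K$ separately. The numbers $E_m=\la\psi_m|L_0|\psi_m\ra$ are positive, because $\psi_m$ is orthogonal to the vacuum. For $\psi=\sum_{m=1}^Mc_m\psi_m$ we obtain
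\begin{equation}
\la\psi|L_0|\psi\ra=\sum_{m=1}^M|c_m|^2E_m\quad,\qquad
-\la\psi|K|\psi\ra=\sum_{m=1}^M\frac{|c_m|^2E_m}{m}\ \ge\ \frac1M\la\psi|L_0|\psi\ra\quad.
\end{equation}
The first relation shows that the $\psi_m$ are linearly independent. The second, combined with \eqref{Q}, gives $\la\psi|L_0|\psi\ra\le2M^2p_L^2\,\la\psi|\psi\ra$. This holds on an $M$-dimensional space orthogonal to the vacuum, so the min-max principle yields our basic inequality
\begin{equation}\label{main}
h_M\le2M^2p_L^2\quad,\qquad M=1,2,\dots\quad.
\end{equation}

For one unit of momentum along a circle of radius $R$, we have $2p_L^2=1/R^2$, and \eqref{glue} is the Dirichlet condition. This gives the bound in (A). The identity and the states with $1\le m<R$ then provide at least $R$ negative modes. Along a noncompact direction, $p_L$ can be taken arbitrarily small. Eq.\eqref{main} would then force $h_1=0$, so the Dirichlet condition must hold.

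To finish (A), we recall why an elementary $B$ that is Dirichlet in all directions is a single D-instanton. Its boundary state is a combination of the Dirichlet Ishibashi states, with coefficients $b(k)$ labeled by momenta and $b(0)=g$. By the current Ward identities, the two-point function of vertex operators is $b(k+k')/g$ times that of a D-instanton at the origin. Clustering along the boundary gives $b(k+k')\,g=b(k)b(k')$. Since also $b(-k)=b(k)^*$, we have $b(k)=g\,{\rm e}^{ik\cdot x}$ for some point $x$. The annulus amplitude is then $(g/g_D)^2$ times that of the D-instanton, and uniqueness of the vacuum requires $g=g_D$.

Next we prove (B). After T-duality on the small circles, all $R_i\ge1$. The weights on the D-instanton are $\sum_iw_i^2R_i^2$ plus nonnegative integers, so it is a bounce. Conversely, let $B$ be any bounce. By (A), it is Dirichlet along every direction with $R_i>1$.

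It remains to treat a circle with $R_i=1$. Let $y$ point along it, with $y^2=\frac12$. Both $(y,y)$ and $(2y,0)$ are closed string charges. Suppose that a unit vector $\psi$ is orthogonal to the vacuum and obeys $(L_0+y\cdot Q)\psi=0$. Then \eqref{Q} gives $\la L_0\ra\le1$, while $h_1\ge1$ gives the opposite inequality. Thus $\la L_0\ra=-\la y\cdot Q\ra=1$, and
\begin{equation}
\la L_0+2y\cdot Q+2y^2\ra=0\quad.
\end{equation}
By \eqref{flow}, this operator is nonnegative and has the spectrum of $\HH_{2y}$. Since $U(2y,0)=1$, it has a single state of weight zero. So $\psi$ is unique up to a phase, and the subspace of weight $\frac14$ in $\HH_y$ has dimension at most two.

This subspace contains the orthonormal pair $V_{\pm y}$, which is a doublet of the left-moving $SU(2)$ of the self-dual circle. It also contains $\bar V_{-y}$, which must therefore be a unit combination of $V_{\pm y}$. After an $SU(2)$ rotation of $B$ we have $\bar V_{-y}=V_y$, and \eqref{ope} gives the Dirichlet condition along this circle. The rotation does not affect the currents of the other circles, so we can treat them in turn. The rotated $B$ is a single D-instanton, which proves (B).

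Undoing the T-dualities, each wrapped circle multiplies $g$ by $R_i$ \cite{ers}. With $\ap$ restored, the exponential factor in the decay probability is
\begin{equation}\label{new}
w\sim\exp\Bigl[-\tau_{-1}\prod_{i=0}^{25}\min\Bigl(1,\frac{R_i}{\sqrt{\ap}}\Bigr)\Bigr]\quad.
\end{equation}
It reduces to \eqref{old} when all $R_i\geq\sqrt{\ap}$, and no other bounce contributes.

Finally we prove (C), which makes no reference to negative modes. Since $g$ is additive, it suffices to consider an elementary $B$ that is not Dirichlet along some circle. We bound its annulus amplitude from above in the closed channel and from below in the open channel. Write
\begin{equation}
{\cal A}(t)={\rm Tr}_{\HH}\,q^{L_0-\frac{26}{24}}=\la B|\tilde q^{\frac12(L_0+\bar L_0)-\frac{26}{24}}|B\ra=\sum_k{\cal A}_k\quad,
\end{equation}
where $q={\rm e}^{-2\pi t}$, $\tilde q={\rm e}^{-2\pi/t}$, and ${\cal A}_k$ is the contribution of the closed strings of charge $k$.

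Fix $k$ and a weight $h$. Choose orthonormal bases $\varphi_a$ and $\bar\varphi_b$ of the left- and right-moving quasi-primaries of weight $h$, with charges $k_L$ and $k_R$. Let $N_{ab}/(2\,{\rm Im}\,z)^{2h}$ be the normalized one-point function of the bulk field $\varphi_a\bar\varphi_b$. Holomorphy extends this correlator to separate positions of the two factors, and we can take both to the boundary. Up to a common phase, $N_{ab}$ is then the inner product in $\HH_{k_L}$ of the states created by $\varphi_a$ and $\bar\varphi_b^\dagger$. By the first step, these are two orthonormal systems. So the matrix $N$ has norm at most one, and ${\rm Tr}\,N^\dagger N$ does not exceed the number of elements in either basis.

These fields and their $SL(2)$ descendants contribute $g^2\,{\rm Tr}\,(N^\dagger N)$ times the $SL(2)$ character of weight $h$ to ${\cal A}_k$. Summing over $h$, we see that ${\cal A}_k/g^2$ is bounded by the character of either Fock module, and hence by their geometric mean:
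\begin{equation}\label{Ak}
{\cal A}_k\le\frac{g^2}{\eta(\tilde q)^{26}}\,\tilde q^{\frac14(k_L^2+k_R^2)}
=\frac{g^2}{\eta(\tilde q)^{26}}\exp\Bigl[-\frac{\pi}{2t}\sum_i\Bigl(\frac{n_i^2}{R_i^2}+w_i^2R_i^2\Bigr)\Bigr]\quad.
\end{equation}
Let $\theta(x)=\sum_{j\in\mathbb Z}{\rm e}^{-xj^2}$. The sum over the $n_i$ gives $(g/g_D)^2$ times the annulus amplitude of the D-instanton, which is $\eta(q)^{-26}\prod_i\theta(2\pi tR_i^2)$. The sum over the $w_i$ gives $\prod_i\theta(\pi R_i^2/2t)$. With $R=\min_iR_i$, we obtain
\begin{equation}\label{up}
\eta(q)^{26}{\cal A}(t)\le(g/g_D)^2\,\bigl[\theta(2\pi tR^2)\,\theta(\pi R^2/2t)\bigr]^{26}\quad.
\end{equation}

In the open channel, $\HH$ contains $F_0$, whose character is $\eta(q)^{-26}$. By (A), it also contains orthogonal states of weights $0<h_m\le m^2/R^2$ for $1\le m<R$. These weights are below one, so the states are Virasoro primaries and their modules are orthogonal to $F_0$. At $c=26$, each such module has the character $q^{h_m-26/24}/P$, where $P=\prod_{j\ge1}(1-q^j)$. Combining this with \eqref{up} and \eqref{S}, we find for every $t>0$
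\begin{equation}\label{ratio}
\Bigl(\frac{S}{\tau_{-1}}\Bigr)^2\ \ge\ \frac{1+P^{25}\sum_{1\le m<R}{\rm e}^{-2\pi tm^2/R^2}}{\bigl[\theta(2\pi tR^2)\,\theta(\pi R^2/2t)\bigr]^{26}}\quad.
\end{equation}

For $R\ge1.6$, take $t=\frac12$, so that $P^{25}>0.31$. The term $m=1$ alone makes the numerator larger than $1+0.31\,{\rm e}^{-\pi/2.56}>1.09$. The denominator is at most $\theta(2.56\pi)^{52}<1.04$. Hence $S>\tau_{-1}$.

For $R\ge3$, take $t=1$, so that $P^{25}>0.95$. The sum over $m$ is at least $R\int_0^1{\rm e}^{-2\pi x^2}dx-1>0.353R-1$. The numerator then exceeds $0.335R$, while the denominator is below $1.001$. Hence $(S/\tau_{-1})^2>R/3$. This completes the proof of (C).

We end with a few comments.
\newline(i) Uniqueness extends to tilted tori with any constant antisymmetric tensor. It suffices to have 26 allowed momenta, each at a nonzero distance less than $1/\sqrt{\ap}$ from the span of the preceding ones. Indeed, if a bounce is Dirichlet along that span, then $U(\nu,\nu)B=B$ for every $\nu$ in it. The orthogonal component of the next momentum therefore satisfies \eqref{hyp}, and \eqref{main} forces the Dirichlet condition along it too. By induction, the only possible bounce is the D-instanton.
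\newline(ii) The Neumann condition saturates (A) at $m=1$, and the change of the bounce at $R=\sqrt{\ap}$ shows that this threshold is sharp. We do not expect (C) to be sharp. A D-string wrapped on the shortest circle has action $\tau_{-1}R/\sqrt{\ap}$, which suggests linear growth. For $\sqrt{\ap}<R<1.6\sqrt{\ap}$, we have shown that the D-instanton is the only bounce, but we have not excluded a solution with more negative modes and smaller action.
\newline(iii) If $2\pi R_0$ is the inverse temperature, Eq.\eqref{new} shows that the exponent is independent of temperature all the way up to the Hagedorn point $R_0=2\sqrt{\ap}$.
\newline(iv) Several ingredients have precedents. Producing light states by a twist goes back to Lieb, Schultz and Mattis \cite{lsm}. Boundary deformations by currents were studied in \cite{rs}. Symmetry breaking boundaries were related to solitons and topological lines of the chiral algebra in \cite{fs,gr}. Reflection positivity was used to bound mixed correlators of left- and right-moving neutral fields in \cite{refl}. What we add is the comparison of the two chiral halves of a charged vertex operator in one twisted sector, and the counting based on \eqref{pencil}.
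\newline(v) The analysis is classical and concerns unitary boundary conditions. It says nothing about complex saddle points or about the prefactor of \eqref{new}. The prefactor involves open string loops, and with them the closed string tachyon.

\begin{thebibliography}{99}
\bibitem{col} S. Coleman, Phys. Rev. D15 (1977) 2929; Nucl. Phys. B298 (1988) 178.
\bibitem{cgm} S. Coleman, V. Glaser and A. Martin, Commun. Math. Phys. 58 (1978) 211.
\bibitem{bsft} E. Witten, Phys. Rev. D46 (1992) 5467; Phys. Rev. D47 (1993) 3405; S. Shatashvili, Phys. Lett. B311 (1993) 83; D. Kutasov, M. Mari\~no and G. Moore, JHEP 0010 (2000) 045.
\bibitem{and} O. Andreev, A Note on Nonperturbative Instability in String Theory, hep-th/0112088.
\bibitem{sen} A. Sen, Normalization of D-instanton Amplitudes, arXiv:2101.08566.
\bibitem{c1} M.R. Gaberdiel and A. Recknagel, hep-th/0108238; R.A. Janik, hep-th/0109021; Y. Choi, H.T. Lam and B.C. Rayhaun, arXiv:2610.40818.
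\bibitem{aos} I. Affleck, M. Oshikawa and H. Saleur, Nucl. Phys. B594 (2001) 535.
\bibitem{ers} S. Elitzur, E. Rabinovici and G. Sarkissian, On Least Action D-Branes, hep-th/9807161.
\bibitem{low} D. Friedan, A. Konechny and C. Schmidt-Colinet, Phys. Rev. Lett. 109 (2012) 140401; Y. Kusuki, arXiv:2612.21074.
\bibitem{fhkt} Y. Furuta, W. Harada, Y. Kusuki and Y. Tang, Analytic Bounds on Conformal Defect Spectra, arXiv:2611.08582.
\bibitem{cmw} S. Collier, D. Maz\'a\v{c} and Y. Wang, Bootstrapping Boundaries and Branes, arXiv:2112.00750.
\bibitem{gr} T. Gannon and B.C. Rayhaun, Hypergroup Symmetry in Relative Quantum Field Theories and Chiral Algebras, arXiv:2606.05279, Claim 3.14.
\bibitem{mz} J.A. Minahan and B. Zwiebach, JHEP 0009 (2000) 029.
\bibitem{dms} P. d'Avenia, E. Montefusco and M. Squassina, Commun. Contemp. Math. 16 (2014) 1350032.
\bibitem{ll} E.H. Lieb and M. Loss, Analysis, 2nd ed., AMS, 2001, Theorem 8.14.
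\bibitem{sew} J.L. Cardy, Nucl. Phys. B324 (1989) 581; D.C. Lewellen, Nucl. Phys. B372 (1992) 654.
\bibitem{em} T. Erler and C. Maccaferri, arXiv:1909.11675.
\bibitem{lsm} E. Lieb, T. Schultz and D. Mattis, Ann. Phys. 16 (1961) 407.
\bibitem{rs} A. Recknagel and V. Schomerus, Nucl. Phys. B545 (1999) 233.
\bibitem{fs} J. Fuchs and C. Schweigert, hep-th/0006181.
\bibitem{refl} M. Bill\`o, V. Gon\c{c}alves, E. Lauria and M. Meineri, arXiv:1601.02883; M. Meineri, J. Penedones and A. Rousset, arXiv:1904.10974.
\end{thebibliography}

\end{document}
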